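\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\wh}{\widehat}
\newcommand{\II}{\mathrm{II}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

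\title{Vanishing of the cubic torsion of conic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The basic invariant of a characteristic conic connection on a cone structure
$\cC\subset\P TM$ is its cubic torsion. \v Cap and Neusser proved that it vanishes
if the fibers of $\cC$ are subadjoint varieties of type different from $B_3$. We
show that for every cone structure the cubic torsion is symmetric with respect to
the second fundamental form of the fibers, and that it obeys no other constraint
involving only this form at a point.

We then determine all homogeneous fibers that allow non-zero cubic torsion. They are
the linear spaces, the quadrics and the scrolls $\P^1\times\P^{k-1}$, of dimension
$k\geq2$. In particular, the theorem of \v Cap and Neusser fails in type $B_3$. For
complete intersections, the cubic torsion vanishes as soon as one equation has degree
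at least three, while there are examples with non-zero cubic torsion for any number of
quadrics. Finally, without homogeneity the fiber of an isotrivial example can be a
projective bundle over any given smooth projective variety of positive dimension.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a complex manifold. A cone structure $\cC\subset\P TM$ assigns to each
$x\in M$ a projective submanifold $\cC_x\subset\P T_xM$, and a conic connection on
$\cC$ prescribes a curve in $M$ for each of the directions singled out in this way.
The standard examples are the geodesics of a projective structure, the null geodesics
of a conformal structure, and the minimal rational curves on a uniruled projective
manifold. In all of them the conic connection is characteristic, see
\cite{HM,HN}. To a characteristic conic connection, Hwang and Neusser \cite{HN}
attached an invariant called the cubic torsion. It vanishes for minimal rational
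curves, whereas for projective and conformal structures it encodes the Weyl
curvature. \v Cap and Neusser \cite{CN} identified it as the obstruction for a natural
split quaternionic structure to descend to the space of curves.

This article asks for which fibers the cubic torsion can be non-zero. The results
known so far concern special fibers. For cone structures coming from parabolic
geometries, the cubic torsion is compared to the harmonic curvature in \cite{HN}. For
isotrivial cone structures, whose fibers are all isomorphic to a fixed $Z\subset\P W$,
Hwang and Li \cite{HL} gave conditions on $Z$ under which a characteristic conic
connection comes from a torsion-free connection on the associated $G$-structure. In
\cite{CN} these conditions are verified for subadjoint varieties of type $\neq B_3$,
and the known form of the curvature of special symplectic connections is then used to
prove that the cubic torsion vanishes. Liu \cite{Liu} subsequently listed all flag
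varieties that satisfy the conditions of \cite{HL}. Most flag varieties do not,
among them the subadjoint variety of type $B_3$, so this route to the cubic torsion
is not available for them. Local flatness, which is a much stronger conclusion, is known in many
cases for hypersurfaces \cite{Hw} and for isotrivial structures of complete
intersection type \cite{FH}.

Our approach does not use a $G$-structure. Its starting point is Theorem
\ref{thm_symmetry} in Section 2, which says that the cubic torsion of any
characteristic conic connection is symmetric with respect to the second fundamental
form of the fibers. The proof is a short computation with the Jacobi identity, which
continues the one in Lemma 1.19 of \cite{HN}. For hypersurfaces the statement
corresponds to the familiar symmetry of the Jacobi operator. In higher
codimension it is very restrictive, and by Proposition \ref{prop_sharp} it is optimal
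as a pointwise statement.

Section 3 provides examples. We first express the cubic torsion in terms of the
torsion and curvature of a linear connection. This formula was obtained in \cite{CN}
for isotrivial structures with homogeneous fibers, and we need neither assumption. We
apply it to Levi-Civita's geodesically equivalent metrics and to an explicit family of
structures modeled on rational scrolls.

The main result is Theorem \ref{thm_homogeneous} in Section 4. A homogeneous variety
$Z\subset\P W$ of dimension $k\geq2$ is the fiber of a cone structure with non-zero
cubic torsion if and only if it is a linear space, a quadric in its linear span, or
$\P^1\times\P^{k-1}$ embedded by $\cO(r,1)$ for some $r\geq1$. (For $k=1$ the cubic
torsion is trivially zero.) This extends the vanishing theorem of \cite{CN} from
subadjoint varieties to all homogeneous varieties for which it holds, with a proof
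that is uniform in the Dynkin type. It also settles the case excluded there. In type
$B_3$, a characteristic conic connection may have non-zero cubic torsion, and the
$G$-structure need not admit a torsion-free connection.

In Section 5 we drop homogeneity. Theorem \ref{thm_ci} determines the multidegrees of
complete intersections that allow non-zero cubic torsion: all equations must have
degree at most two. The list in Theorem \ref{thm_homogeneous} comes from adjunction
theory, so one might expect that linear spaces, quadrics and scrolls over curves are
the only possible fibers in general. We disprove this, even for isotrivial
structures. By Theorem \ref{thm_bundles}, every smooth projective variety of positive
dimension is the base of a projective bundle that occurs as such a fiber. We do not
obtain a classification of all possible fibers, and in particular we do not decide which
complete intersections of three or more quadrics occur.

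\section{A symmetry of the cubic torsion}
All manifolds are complex and connected, and all maps are holomorphic. In particular,
the fibers of cone structures are connected. Their dimension is denoted by $k$.

\subsection{The second fundamental form and the cubic torsion}
Let $Z\subset\P W$ be a submanifold of dimension $k$ with affine cone $\wh Z$. For
$0\neq y\in\wh Z$ we put $\wh T_y:=T_y\wh Z\subset W$ and $T_y:=\wh T_y/\CC y$. The
\emph{second fundamental form}
$$\II=\II_y:S^2T_y\to W/\wh T_y$$
sends $(v,w)$ to the class of the derivative in direction $v$ of any extension of $w$
to a vector field on $\wh Z$. Rescaling $y$ only rescales $\II$.

\begin{defin}
An endomorphism $A$ of $T_y$ is called \emph{symmetric} if
$\II(Av,w)=\II(v,Aw)$ for all $v,w\in T_y$. We write $\cS_y(Z)$ for the space of
trace-free symmetric endomorphisms.
\end{defin}

A \emph{cone structure} is a closed submanifold $\cC\subset\P TM$ for which the
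projection $p:\cC\to M$ is a surjective submersion. It is \emph{$Z$-isotrivial} if all
fibers are projectively isomorphic to $Z$. We use the above notation for the
fibers $\cC_x$, and write $\wh\cC\subset TM$ for the set of non-zero vectors
representing points of $\cC$. Let $\cV=\ker Tp$, and let
$T^{-1}\cC\subset T^{-2}\cC\subset T\cC$ be the subbundles whose fibers at $[y]$ are
the preimages of $\CC y$ and $\wh T_y$ under $Tp$. A \emph{conic connection} is a line
subbundle $\cF$ with $T^{-1}\cC=\cV\oplus\cF$. It is \emph{characteristic} if brackets
with sections of $\cF$ preserve $\cO(T^{-2}\cC)$. If the fibers are not linear
subspaces, there is at most one characteristic conic connection, see Proposition 1.21
and Lemma 1.22 of \cite{HN}.

Suppose that $\cF$ is characteristic, let $f$ be a nowhere vanishing local section of
$\cF$, and put $y=Tp(f)$. Vertical derivatives of $y$ identify $\cV$ with $T_y$. We
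recall the description of the cubic torsion from Section 1.4 of \cite{HN} and Sections
2.3 and 2.6 of \cite{CN}. The map $v\mapsto[f,v]$ induces an isomorphism
$\cV\cong T^{-2}\cC/T^{-1}\cC$. A section $v$ of $\cV$ is called \emph{parallel} if
$[f,[f,v]]$ is a section of $T^{-1}\cC$. This is a linear first order ODE along $f$,
so $\cV$ has local frames of parallel sections. There is a unique endomorphism $R_f$
of $\cV$ such that
\begin{equation}\label{def_R}
[f,[f,v]]\equiv-R_fv\mod\cF\qquad\text{for all parallel }v.
\end{equation}
The trace-free part of $R_f$ at a point depends only on the value of $y$ there. We
denote it by $\chi_y\in\End(T_y)$. One has $\chi_{cy}=c^2\chi_y$, and $\chi$ is the
\emph{cubic torsion} of $\cF$. Its restriction to a fiber $Z$ is thus a section of
$\End(TZ)\otimes\cO(2)$.

\subsection{The symmetry}
Let $\cL:\Lambda^2T^{-2}\cC\to T\cC/T^{-2}\cC$ be the bundle map induced by the Lie
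bracket. Its target is identified with $T_xM/\wh T_y$ by $Tp$. As in Proposition 2 of
\cite{HM}, we have
\begin{equation}\label{Levi_II}
\cL(v,[w,f])=\II_y(v,w)\qquad\text{for sections $v,w$ of }\cV.
\end{equation}
Indeed, both sides are tensorial in $v$ and $w$. If $\partial_a$ and $\partial_b$ are vertical
coordinate vector fields for coordinates adapted to $p$, then
$[\partial_a,[\partial_b,f]]$ projects to $\partial_a\partial_by$.

\begin{thm}\label{thm_symmetry}
The cubic torsion of a characteristic conic connection on any cone structure
satisfies $\chi_y\in\cS_y(\cC_x)$ for all $x\in M$ and $y\in\wh\cC_x$.
\end{thm}
\begin{proof}
Put $D=[f,\cdot\,]$. Since $\cF$ is characteristic, $D$ acts on sections of
$T^{-2}\cC$ and of $T\cC/T^{-2}\cC$, and the Jacobi identity gives
$$D\cL(\xi,\eta)=\cL(D\xi,\eta)+\cL(\xi,D\eta).$$
Moreover, $\cL$ vanishes on $\cF\times T^{-2}\cC$ and on
$T^{-1}\cC\times T^{-1}\cC$. Let $v$ and $w$ be parallel sections of $\cV$. Then
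$D^2v$ and $D^2w$ lie in $T^{-1}\cC$, so applying $D^2$ to $\cL(v,w)=0$ shows that
$\cL(Dv,Dw)=0$. We apply $D$ once more and use \eqref{def_R} and \eqref{Levi_II} to get
$$0=-\cL(R_fv,Dw)-\cL(Dv,R_fw)=\II(R_fv,w)-\II(v,R_fw).$$
Hence $R_f$ is symmetric, and so is its trace-free part.
\end{proof}

\begin{cor}\label{cor_Laplace}
If the kernel of $\II_y:S^2T_y\to T_xM/\wh T_y$ has dimension less than $k-1$ at some
point $y\in\wh\cC$, then every characteristic conic connection on $\cC$ has vanishing
cubic torsion.
\end{cor}
\begin{proof}
The hypothesis is an open condition, so it suffices to show that it implies
$\chi_y=0$. Otherwise there is a $v$ with $\chi_yv\notin\CC v$. The map
$w\mapsto\chi_yv\cdot w-v\cdot\chi_yw\in S^2T_y$ has values in $\ker\II_y$. By unique
factorization of polynomials its kernel is $\CC v$, so it has rank $k-1$.
\end{proof}

The proof of Theorem \ref{thm_symmetry} is local on $\cC$, so it also applies if the
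fibers are only locally closed. In that setting the theorem has a converse.

\begin{prop}\label{prop_sharp}
Let $h:S^2V\to N$ be a linear map, and let $A\in\End(V)$ be trace-free with
$h(Av,w)=h(v,Aw)$. Then there is a cone structure with locally closed fibers and a
characteristic conic connection for which $\II_y=h$ and $\chi_y=A$ at some point $y$.
\end{prop}
\begin{proof}
Let $M$ be a small neighborhood of $0$ in $\CC\times V\times N$, with coordinates
$(t,a,b)$, and put $P=\Id+t^2A$. On $\cC=M\times V$, with coordinate $u$ on the
second factor, consider
$$f=\partial_t+Pu\cdot\partial_a+\tfrac12h(Pu,u)\cdot\partial_b.$$
The projection of $f$ to $M$ embeds $\cC$ into $\P TM$, and $f$ spans a conic
connection. At $t=0$ the fiber is the graph of $u\mapsto\frac12h(u,u)$. For
$V$-valued functions $v$ and $w$ of $t$, put $X_v=v\cdot\partial_u$ and
$H_w=w\cdot\partial_a+h(w,u)\cdot\partial_b$. The symmetry of $A$ gives
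$$[f,X_v]=X_{\dot v}-H_{Pv},\qquad[f,H_w]=H_{\dot w}.$$
Thus $f$ and the fields $X_v$, $H_w$ span $T^{-2}\cC$, and the connection is
characteristic. Further, $[f,[f,X_v]]=X_{\ddot v}-H_{2P\dot v+\dot Pv}$. So $X_v$ is
parallel if $\dot v=-tP^{-1}Av$, and then $\ddot v(0)=-Av(0)$. Hence $R_f=A$ at $t=0$.
\end{proof}

\section{Conic connections induced by linear connections}
This section supplies the examples that are needed to show that our vanishing theorems
are sharp. All of them come from linear connections on $TM$.

\subsection{A formula for the cubic torsion}
\begin{defin}
A linear connection $\nabla$ on $TM$ is \emph{adapted} to a cone structure $\cC$ if,
for every geodesic $c$ with initial velocity in $\wh\cC$, the velocity $\dot c$ stays
in $\wh\cC$ and the subspaces $\wh T_{\dot c}$ are parallel along $c$. These geodesics
then define a conic connection $\cF^\nabla$.
\end{defin}

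For a $Z$-isotrivial cone structure, every connection on the associated
$\Aut(\wh Z)$-structure is adapted, because its parallel transport preserves $\wh\cC$.
We write $\tau$ for the torsion of $\nabla$ and
$\rho(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ for its curvature. For isotrivial
structures, part (1) of the next result is Theorem 3.8 of \cite{HL}. If in addition
the fibers are homogeneous, part (2) is Corollary 3.8 of \cite{CN}.

\begin{prop}\label{prop_formula}
Let $\nabla$ be adapted to a cone structure $\cC$.
\begin{enumerate}
\item $\cF^\nabla$ is characteristic if and only if $\tau(y,\wh T_y)\subset\wh T_y$
for all $y\in\wh\cC$.
\item In this case $\chi_y$ is the trace-free part of the endomorphism of $T_y$
induced by
\begin{equation}\label{formula}
v\mapsto\rho(v,y)y-\tfrac12(\nabla_y\tau)(y,v)-\tfrac14\tau(y,\tau(y,v)).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
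Using $\nabla$, write tangent vectors to $TM$ at $y$ as pairs $(J,P)$ of a horizontal
and a vertical part. Let $y=y(t)$ be the velocity of a geodesic, denote covariant
derivatives along it by dots, and put $\beta=\tau(y,\cdot\,)$. A variation through
geodesics satisfies $\dot J=P+\beta J$ and $\dot P=\rho(y,J)y$. Hence the Lie
derivative along the geodesic spray is
$$D(J,P)=(\dot J-P-\beta J,\ \dot P+\rho(J,y)y).$$
The spray $(y,0)$ is tangent to $\wh\cC$, and it spans a $D$-invariant subbundle
together with the Euler field $(0,y)$. Choose a local hypersurface in $\wh\cC$ which
is tangent to the spray and transverse to the Euler field. It is identified with an
open subset of $\cC$, on which the spray becomes a section $f$ of $\cF^\nabla$. Then
$T\cC/\cF^\nabla$ is the quotient of $T\wh\cC$ by $(y,0)$ and $(0,y)$, and
$[f,\cdot\,]$ is induced by $D$.

For $v(t)\in\wh T_{y(t)}$, the vectors $(0,v)$, $(0,\dot v)$ and
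$D(0,v)=(-v,\dot v)$ are tangent to $\wh\cC$. So the preimage of $T^{-2}\cC$ in
$T\wh\cC$ is $\wh T_y\oplus\wh T_y$. Since $D$ preserves $T\wh\cC$, it preserves this
preimage if and only if $\beta\wh T_y\subset\wh T_y$, which proves (1). Next,
$$D^2(0,v)=(-2\dot v+\beta v,\ \ddot v-\rho(v,y)y).$$
The solutions of $\dot v=\frac12\beta v$ therefore give parallel sections of $\cV$.
They satisfy $\ddot v=\frac12\dot\beta v+\frac14\beta^2v$, so (2) follows from
\eqref{def_R}.
\end{proof}

In particular, suppose that $\tau(y,\wh T_y)\subset\CC y$ for all $y\in\wh\cC$. Then
the cubic torsion vanishes if and only if $v\mapsto\rho(v,y)y$ acts as a scalar on each
$T_y$. This extends Theorem 3.9 of \cite{CN} to non-homogeneous fibers.

\subsection{Examples from geodesically equivalent metrics}
The metrics used next go back to Levi-Civita \cite{LC}. The way we compute their
curvature is taken from the theory of geodesic equivalence, see \cite{BKM}.

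\begin{prop}\label{prop_LC}
Let $k\geq2$, $m\geq0$ and $n=k+m+1$. Let $M\subset\CC^n$ be the set of points whose
coordinates are non-zero and pairwise distinct. There is a cone structure on $M$ whose
fiber at $x$ is isomorphic to the smooth complete intersection
\begin{equation}\label{quadrics}
\Big\{[y]\in\P^{n-1}:\ \sum_ix_i^jy_i^2=0\text{ for }0\leq j<m\Big\},
\end{equation}
and which has a characteristic conic connection whose cubic torsion does not vanish
identically on any fiber.
\end{prop}
\begin{proof}
Put $\Delta_i=\prod_{j\neq i}(x_i-x_j)$ and
$$g=\sum_i\frac{\Delta_i}{4x_i^{n+m+2}}\,dx_i^2,\qquad
L=\sum_ix_i\,dx_i\otimes\partial_i,\qquad
\Lambda=\tfrac12\operatorname{grad}\sum_ix_i.$$
Let $\nabla$ be the Levi-Civita connection of $g$. For $i\neq j$ one has
$\Gamma^i_{ij}=\frac1{2(x_j-x_i)}$ and $\Gamma^i_{jj}=\frac{g^{ii}g_{jj}}{2(x_j-x_i)}$,
while the Christoffel symbols with three distinct indices vanish. This gives
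\begin{equation}\label{Sinjukov}
(\nabla_XL)Y=g(X,Y)\Lambda+g(\Lambda,Y)X.
\end{equation}
Put $q_j(y)=g(L^jy,y)$ and define $\cC$ by $q_0=\dots=q_{m-1}=0$. In an orthonormal
eigenbasis of $L$, this is \eqref{quadrics}. If $y,Ly,\dots,L^{m-1}y$ are linearly
dependent, then $y$ has fewer than $m$ non-zero coordinates, and the equations force
$y=0$ by Vandermonde's determinant. So $\cC$ is a cone structure, and $\wh T_y$ is the
orthogonal space of these $m$ vectors.

Along a geodesic with velocity $y$, equation \eqref{Sinjukov} yields
$$\nabla_y(L^jy)=\sum_{a+b=j-1}\big(q_b\,L^a\Lambda+g(\Lambda,L^by)\,L^ay\big).$$
Hence $\dot q_j=2\sum_{a+b=j-1}g(L^a\Lambda,y)\,q_b$, and the geodesic flow preserves
$\wh\cC$. On $\wh\cC$ the same formula shows that the span of $y,\dots,L^{m-1}y$ is
parallel. Thus $\nabla$ is adapted. As it is torsion-free, $\cF^\nabla$ is
characteristic.

Let $K=\nabla\Lambda$, which is $g$-symmetric, and put
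$X\wedge Y=g(Y,\cdot\,)X-g(X,\cdot\,)Y$. The Ricci identity for \eqref{Sinjukov} reads
\begin{equation}\label{Ricci}
[\rho(X,Y),L]=[K,X\wedge Y].
\end{equation}
Multiplying by $L$ and taking the trace, we see that the skew endomorphism $[L,K]$ is
orthogonal to all $X\wedge Y$. So it vanishes and $K$ is diagonal. Denoting by $h_s$
the complete symmetric polynomials in the $x_i$, we have
$g(\Lambda,\Lambda)=\sum_ix_i^{n+m+2}/\Delta_i=h_{m+3}$. Since
$g(\Lambda,\partial_i)=\frac12$, the $i$th eigenvalue of $K$ is $\partial_ih_{m+3}$.
Thus $K=\sum_{s=0}^{m+2}h_{m+2-s}L^s$. A skew endomorphism that commutes with $L$ is
zero, so \eqref{Ricci} has the unique solution
$$\rho(X,Y)=-\sum_{s=1}^{m+2}h_{m+2-s}\sum_{a+b=s-1}L^a(X\wedge Y)L^b.$$
For $v\in\wh T_y$, the terms with $b<m$ do not contribute to $\rho(v,y)y$, and those
with $a=0$ act as scalars on $T_y$. By Proposition \ref{prop_formula}, $-\chi_y$ is
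therefore the trace-free part of
$$Av=q_m(y)\,Lv-g(v,L^my)\,Ly.$$

Choose a monic polynomial $P$ of degree $k$ that does not vanish at any $x_i$. Let $y$
have orthonormal coordinates with $y_i^2=P(x_i)/\Delta_i$. By Lagrange interpolation,
$y\in\wh\cC$ and $q_m(y)=1$. The space $H=\{v\in\wh T_y:g(v,L^my)=0\}$ has dimension
$k$, and $A=L$ on $H$. If $A$ acted on $T_y$ as a scalar $c$, we would get
$(L-c)H\subset\CC y$. But $L$ has simple eigenvalues and all $y_i$ are non-zero, so
$(L-c)^{-1}(\CC y)$ is a line for every $c$. This contradicts $k\geq2$.
\end{proof}

\subsection{Examples modeled on rational scrolls}
For $r\geq1$ and $k\geq2$, let $\Sigma_{r,k}\subset\P(\CC^{r+1}\otimes\CC^k)$ be the
image of $\P^1\times\P^{k-1}$ under $\cO(r,1)$. It is the closure of the set of points
$[e(t)\otimes a]$, where $e(t)=(1,t,\dots,t^r)$. The following construction was
suggested by the twistor description of $G$-structures on solution spaces of ODEs, see
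\cite{Doubrov}, but it is verified directly.

\begin{prop}\label{prop_scroll}
For all $r\geq1$ and $k\geq2$ there is a $\Sigma_{r,k}$-isotrivial cone structure with
a characteristic conic connection whose cubic torsion is non-zero. For $r\geq2$, its
associated $G$-structure does not admit a torsion-free connection on any open set.
\end{prop}
\begin{proof}
Let $M=W=\CC^{r+1}\otimes\CC^k$ with coordinates $x_{ji}$ for $0\leq j\leq r$ and
$1\leq i\leq k$, and abbreviate $u_j=x_{j1}$. Define a coframe $\theta:TM\to W$ by
$$\theta_{j2}=dx_{j2}+\frac{r-j}{2(j+1)}\,u_0^2\,du_{j+1},\qquad
\theta_{ji}=dx_{ji}\quad\text{for }i\neq2,$$
where the extra term is absent for $j=r$. We identify tangent spaces with $W$ via
$\theta$, which defines a $\Sigma_{r,k}$-isotrivial cone structure. Let
$\epsilon_1,\dots,\epsilon_k$ be the standard basis of $\CC^k$, and define
$N\in\End(W)$ by $N(w\otimes a)=a_1\,w\otimes\epsilon_2$. This is an infinitesimal
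automorphism of the cone, so the connection form $\gamma=u_0\,du_1\otimes N$ defines
an adapted connection $\nabla$. Its curvature and torsion are
$$\rho=du_0\wedge du_1\otimes N,\qquad\tau=d\theta+\gamma\wedge\theta=u_0\,\eta.$$
Here $\eta$ has values in $\CC^{r+1}\otimes\epsilon_2$, with components
$$\eta_j=du_1\wedge du_j+\frac{r-j}{j+1}\,du_0\wedge du_{j+1}.$$
The tensor $\eta$ is constant in the coframe and annihilated by $N$, so
$\nabla\tau=du_0\otimes\eta$. Also $\tau(\cdot\,,\tau(\cdot\,,\cdot\,))=0$.

At $y=e(t)\otimes a$, the space $\wh T_y$ is spanned by $e(t)\otimes\CC^k$ and
$v=e'(t)\otimes a$. Both $\eta(y,\cdot\,)$ and $\rho(y,\cdot\,)$ vanish on
$e(t)\otimes\CC^k$. Moreover, $\eta_j(y,v)=((j-1)+(r-j))\,a_1^2t^j$. With
$w=e(t)\otimes\epsilon_2\in\wh T_y$ we obtain
\begin{equation}\label{scroll_torsion}
\tau(y,v)=(r-1)u_0a_1^2\,w,\quad(\nabla_y\tau)(y,v)=(r-1)a_1^3\,w,\quad
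\rho(v,y)y=-a_1^3\,w.
\end{equation}
Such points $y$ are dense, so $\cF^\nabla$ is characteristic by Proposition
\ref{prop_formula}. The map \eqref{formula} kills $e(t)\otimes\CC^k$ and sends $v$ to
$-\frac{r+1}2a_1^3w$. It is nilpotent, so it induces $\chi_y$, and it is non-zero on
$T_y$ for $a_1\neq0$.

Now let $r\geq2$, and suppose that $\nabla-\psi$ is a local torsion-free connection on
the $G$-structure. Then $\tau(X,Y)=\psi(X)Y-\psi(Y)X$. The conic connection induced by
$\nabla-\psi$ is characteristic, and hence equals $\cF^\nabla$. This means that
$\psi(y)y=c(y)y$ on $\wh\cC$ for some function $c$. Differentiating in direction $v$
gives
$$\tau(y,v)\equiv2\psi(y)v-c(y)v\mod\CC y.$$
But $\psi(y)$ is an infinitesimal automorphism of $\P^1\times\P^{k-1}$ that fixes
$[y]$, so it preserves the tangent spaces of both factors. Hence
$\tau(y,v)\in\CC v+\CC y$, which contradicts \eqref{scroll_torsion} when
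$u_0a_1\neq0$.
\end{proof}

\section{Cone structures with homogeneous fibers}
We call a closed submanifold $Z\subset\P W$ \emph{homogeneous} if $\Aut(\wh Z)$ acts
transitively on it. We do not assume that $Z$ spans $\P W$. By Theorem
\ref{thm_symmetry}, the first task is to find out when $\cS_y(Z)\neq0$.

\subsection{Symmetric endomorphisms on flag varieties}
Let $Z$ be homogeneous. By Borel's fixed point theorem, the radical of $\Aut(\wh Z)$
acts trivially on $Z$. Hence $Z$ is the orbit of the highest weight line in an
irreducible representation of a connected semisimple group $G$, and this representation
is the span of $\wh Z$. We may assume that the highest weight $\lambda$ is non-zero on
each simple factor of the Lie algebra $\fg$. Let $y$ be a highest weight vector, let
$\fn$ be the sum of the positive root spaces, and write $X_\gamma$ for root vectors.

We have $\wh T_y=\fg y$. The weight spaces of $T:=T_y$ are one-dimensional, and are spanned by the
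non-zero vectors $X_{-\gamma}y$ with $\gamma>0$. The second fundamental form is
$$\II(Xy,Yy)=XYy\mod\wh T_y,$$
and it is $\fn$-equivariant.

\begin{lem}\label{lem_rank_one}
If $\cS_y(Z)\neq0$, then there are a hyperplane $T'\subset T$ and a non-zero vector
$u\in T'$ such that $\II(u,T')=0$.
\end{lem}
\begin{proof}
The Borel subalgebra acts on $\cS_y(Z)$. By Lie's theorem, there is a non-zero weight
vector $A\in\cS_y(Z)$ that commutes with $\fn$. We will show that $A$ has rank one.

Let $\theta_1,\dots,\theta_s$ be the highest roots of the simple factors of $\fg$. The
vectors $x_i=X_{-\theta_i}y$ are non-zero and generate $T$ as an $\fn$-module. So we
can fix $i$ such that $u:=Ax_i\neq0$. Put $\theta=\theta_i$ and $x=x_i$, and normalize
$X_\theta$ so that $X_\theta$, $h$, $X_{-\theta}$ is an $\mathfrak{sl}_2$-triple. Let
$T'\subset T$ be the span of the vectors $X_{-\gamma}y$ with $0<\gamma\neq\theta$. These
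vectors of $W$ are killed by $X_\theta$, so the eigenvalues of $h$ on $T'$ are non-negative.
Since also $X_\theta x\in\CC y$, the composition
$$B:=X_\theta\circ\II:S^2T\to W/\CC y$$
is well defined. It is $\fn$-equivariant because $X_\theta$ is central in $\fn$. For
$w=X_{-\gamma}y$ as above, we have $X_\theta X_{-\theta}w=hw$. Thus
\begin{equation}\label{B}
B(x,w)=hw\qquad\text{for all }w\in T'.
\end{equation}

\textbf{Claim 1}: $u\in T'$ and $Ax_j=0$ for $j\neq i$.\newline
Suppose that $A$ has weight zero, so that $Ax_j=c_jx_j$ for all $j$. For $j\neq i$,
\eqref{B} gives $B(x,x_j)=\lambda(h)x_j\neq0$, so the symmetry of $A$ implies
$c_j=c_i$. Then $A$ is a non-zero scalar, although it is trace-free. Hence $u$ is a
multiple of $X_{-\beta}y$ for a positive root $\beta\neq\theta$. For $j\neq i$, the
weight of $Ax_j$ is $\lambda-(\theta_j+\beta-\theta)$. The component of
$\theta_j+\beta-\theta$ in the $i$th simple factor is $\beta-\theta$ or $-\theta$. So
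$\theta_j+\beta-\theta$ is not a positive root, and $Ax_j=0$.

\textbf{Claim 2}: $eu=0$ in $T$ for every positive root vector $e=X_\alpha$.\newline
As $e$ commutes with $X_\theta$, we have $\alpha(h)\geq0$. If $\alpha(h)=0$, then $e$
also commutes with $X_{-\theta}$. In that case $ex=0$ and $eu=Aex=0$. Suppose that
$\alpha(h)>0$. The symmetry of $A$ gives $B(ex,u)=B(Aex,x)=B(x,eu)$. We have
$eu\in T'$, since $\beta-\alpha\neq\theta$. So \eqref{B} and equivariance show that
$$e\,hu=eB(x,u)=2B(x,eu)=2h\,eu.$$
Writing $hu=cu$ with $c\geq0$, this becomes $(c+2\alpha(h))\,eu=0$, and the claim
follows.

By the two claims, the image of $A$ is $\CC u$. Since $A$ is a weight vector, its
kernel is then $T'$. For $w\in T'$ we conclude that $\II(u,w)=\II(x,Aw)=0$.
\end{proof}

We will use two results from algebraic geometry. First, the homogeneous ideal of a
flag variety in the projectivization of an irreducible representation is generated by
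quadrics. This is due to Kostant, see \cite{Ram} for a proof. The second result is a
theorem of Fujita \cite{Fujita} and Ionescu \cite{Ionescu}. Let $H$ be an ample line
bundle on a projective manifold $Z$ of dimension $k\geq2$, and suppose that $K_Z+(k-1)H$
is not nef. Then $(Z,H)$ is $(\P^k,\cO(1))$, $(\P^2,\cO(2))$, a quadric hypersurface with
$\cO(1)$, or a $\P^{k-1}$-bundle over a smooth curve on whose fibers $H$ restricts to
$\cO(1)$.

\begin{prop}\label{prop_list}
If $Z$ is homogeneous and $\cS_y(Z)\neq0$, then $k\geq2$ and $Z$ is, in its linear
span, the whole projective space, a quadric hypersurface, or one of the scrolls
$\Sigma_{r,k}$.
\end{prop}
\begin{proof}
Clearly $k\geq2$, and we may assume that $Z$ spans $\P W$. Take $u$ and $T'$ from Lemma
\ref{lem_rank_one}. Let $\wh T'\subset\wh T_y$ be the preimage of $T'$, and lift $u$ to
$\wh T'$. If $Q$ is the bilinear form of a quadric containing $Z$, then
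$Q(v,w)=-Q(y,\II(v,w))$ for $v,w\in\wh T_y$. Hence $Q(y',w)=0$ for all $y'$ in the span
of $y$ and $u$ and all $w\in\wh T'$. Since quadrics generate the ideal, the line $\ell$
spanned by $y$ and $u$ lies in $Z$, and $\wh T'\subset\wh T_{y'}$ at each of its points.

The spaces $\wh T_{y'}=\fg y'$ form a vector bundle $\wh T$ on $Z$, which is a quotient
of $\fg\otimes\cO(-1)$. So the line bundle $\wh T|_\ell/\wh T'$ has degree at least
$-1$. As $\det\wh T=-K_Z-(k+1)H$ for $H=\cO(1)$, we get $-K_Z\cdot\ell\geq k$. Thus
$K_Z+(k-1)H$ is not nef, and the theorem of Fujita and Ionescu applies. The pair
$(\P^2,\cO(2))$ is excluded because it contains no lines.

Suppose that $Z$ is a $\P^{k-1}$-bundle over a curve. The connected group $G$ permutes
the fibers, so the curve is a flag variety of $G$. It is therefore the flag variety
$\P^1$ of a simple factor of type $A_1$. Since $Z$ is a product of flag varieties of
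the simple factors, $Z=\P^1\times\P^{k-1}$ and $H=\cO(r,1)$. In all cases the embedding
is given by the complete linear system, by the Borel--Weil theorem.
\end{proof}

\subsection{The classification}
\begin{thm}\label{thm_homogeneous}
For a homogeneous submanifold $Z\subset\P W$ of dimension $k\geq2$, the following are
equivalent:
\begin{enumerate}
\item There is a $Z$-isotrivial cone structure with a characteristic conic connection
whose cubic torsion is non-zero.
\item $\cS_y(Z)\neq0$ for one, and hence for all, $y\in\wh Z\setminus\{0\}$.
\item $Z$ is a linear subspace, a quadric hypersurface in its linear span, or a scroll
$\Sigma_{r,k}$ with $r\geq1$ in its linear span.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{thm_symmetry}, (1) implies (2), and by Proposition \ref{prop_list}, (2)
implies (3). Assume (3). If $Z$ spans $\P W$, then (1) follows from Proposition
\ref{prop_LC} with $m=0$ or $m=1$, or from Proposition \ref{prop_scroll}. If the span
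has codimension $s$, we take the product of one of these examples with $\CC^s$, endowed
with its flat connection, and keep the same cones. The product connection is adapted,
and the expression \eqref{formula} does not change.
\end{proof}

By Theorem 2.21 of \cite{CN}, it follows that for all other homogeneous fibers the
split quaternionic structure on $T^{-2}\cC/\cF$ descends to local leaf spaces of $\cF$.
For subadjoint varieties we obtain a complete answer.

\begin{cor}\label{cor_subadjoint}
Let $Z$ be a subadjoint variety. The cubic torsion of every characteristic conic
connection on every $Z$-isotrivial cone structure vanishes if and only if $Z$ is not of
type $B_3$. In type $B_3$ there is a cone structure which admits a characteristic conic
connection, but whose $G$-structure has no torsion-free connection.
\end{cor}
\begin{proof}
The subadjoint varieties are the twisted cubic, the Segre products $\P^1\times Q^s$
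with a quadric of dimension $s\geq1$, and the minimally embedded varieties $LG(3,6)$,
$Gr(3,6)$, $\mathbb S_6$ and $E_7/P_7$. For the twisted cubic, $k=1$ and there is
nothing to prove. Of the others, only $\P^1\times Q^1=\Sigma_{2,2}$ appears in Theorem
\ref{thm_homogeneous} (3), and this is the variety of type $B_3$. The last claim is
Proposition \ref{prop_scroll} for $r=k=2$.
\end{proof}

The vanishing for types $\neq B_3$ is Theorem 4.14 of \cite{CN}. The corollary shows
that $B_3$ has to be excluded both from that theorem and from Theorem 4.13 (2) of
\cite{CN}. The failure of the algebraic condition of \cite{HL} in this case was shown in
\cite{Liu}.

\section{Cone structures with non-homogeneous fibers}
In general, $\cS_y(Z)$ can be non-zero at every point of $Z$ even though the cubic torsion
has to vanish. Hypersurfaces of degree at least three are an example. To treat
such fibers we use that $\chi$ is a global section of $\End(TZ)\otimes\cO(2)$.

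\subsection{Complete intersections}
In this subsection $Z\subset\P W$ is a closed submanifold of dimension $k\geq2$, and
$\chi$ is a section of $\End(TZ)\otimes\cO(2)$ with $\chi_y\in\cS_y(Z)$ for all $y$. We
write $\mathsf e$ for the Euler vector field on $W$, and say that a differential form
has \emph{weight} $j$ if its Lie derivative along $\mathsf e$ is $j$ times the form. A
\emph{lift} of $\chi$ is a $W$-valued one-form $\wh\chi$ of weight $3$ on
$\wh Z\setminus\{0\}$ such that $\wh\chi_y$ maps $\wh T_y$ to itself, kills $y$, and
induces $\chi_y$ on $T_y$.

\begin{lem}\label{lem_lift}
There is a lift $\wh\chi$ such that $K=d\wh\chi$ satisfies
$K_y(\wh T_y,\wh T_y)\subset\wh T_y$, and such that the endomorphisms $K_y(v,\cdot\,)$
of $\wh T_y$ are trace-free for all $v\in\wh T_y$. Moreover, $K_y(y,v)=3\wh\chi_y(v)$.
\end{lem}
\begin{proof}
Lifts exist locally on $Z$. For any local lift, $K(v,w)$ is congruent to
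$\II(v,\chi w)-\II(w,\chi v)=0$ modulo $\wh T_y$, and Cartan's formula gives
$i_{\mathsf e}K=3\wh\chi$. So $t(v)=\tr K(v,\cdot\,)$ is a one-form of weight $2$ with
$t(\mathsf e)=3\tr\chi=0$. The other lifts are $\wh\chi+\eta\otimes y$, where $\eta$ is
a one-form of weight $2$ with $\eta(\mathsf e)=0$. Such a change adds
$d\eta(v,w)y+\eta(w)v-\eta(v)w$ to $K(v,w)$. Since $i_{\mathsf e}d\eta=2\eta$, it adds
$-(k+2)\eta$ to $t$. Hence there is a unique local lift with $t=0$, and these lifts
glue.
\end{proof}

The cohomological step in the next proof is the usual argument for the absence of
torsion in modules of differential forms on a complete intersection, compare
\cite{Greuel}.

\begin{prop}\label{prop_ci}
If $Z$ is a complete intersection and one of its defining equations has degree at least
three, then $\chi=0$.
\end{prop}
\begin{proof}
Passing to the linear span, we may assume that the ideal of $Z$ is generated by forms
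$F_1,\dots,F_m$ of degrees $d_a\geq2$, where $m$ is the codimension. Recall that
$H^i(Z,\cO(j))=0$ for $0<i<k$ and all $j$, and that all sections of $\cO(j)$ are
restrictions of polynomials. The differentials $dF_a$ define an exact sequence
$$0\to E\to W^*\otimes\cO\to\wh T^*\to0,\qquad E=\bigoplus_a\cO(1-d_a).$$
Since $H^1(Z,E(2))=0$, the lift from Lemma \ref{lem_lift} is the pullback of a
$W$-valued one-form on $W$ with quadratic coefficients. Its exterior derivative extends
$K$ to a closed $W$-valued two-form on $W$ with linear coefficients.

For a constant form $\beta\in\Lambda^kW^*$, define a $(k+1)$-form $\alpha^\beta$ on $W$
by
$$\alpha^\beta(v_0,\dots,v_k)=\sum_{i<j}(-1)^{i+j+1}
\beta\big(K(v_i,v_j),v_0,\dots,\wh{v_i},\dots,\wh{v_j},\dots,v_k\big).$$
This is a sum of wedge products of components of $K$ with constant forms, so it is
closed and has weight $k+2$. Let $U\subset W$ be a subspace with basis $v_0,\dots,v_k$.
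Then $\alpha^\beta_y|_U=0$ for all $\beta$ if and only if
$$\sum_{i<j}(-1)^{i+j+1}K_y(v_i,v_j)\wedge v_0\wedge\dots\wh{v_i}\dots\wh{v_j}
\dots\wedge v_k=0.$$
The component of this expression in $(W/U)\otimes\Lambda^{k-1}U$ vanishes exactly when
$K_y(U,U)\subset U$. In that case its coefficients are, up to sign, the traces of the
$K_y(v_i,\cdot\,)$ on $U$. By Lemma \ref{lem_lift}, $\alpha=\alpha^\beta$ therefore
pulls back to zero on $\wh Z\setminus\{0\}$. The same then holds for the $k$-form
$i_{\mathsf e}\alpha$, which has quadratic coefficients.

Now twist the exact sequence
$$0\to S^kE\to S^{k-1}E\otimes W^*\to\dots\to E\otimes\Lambda^{k-1}W^*\to
\Lambda^kW^*\otimes\cO\to\Lambda^k\wh T^*\to0$$
by $\cO(2)$. The groups $H^i(Z,S^{i+1}E(2))$ vanish for $1\leq i\leq k-1$, so the
sequence of global sections is exact at $\Lambda^kW^*\otimes H^0(Z,\cO(2))$. Hence
$$i_{\mathsf e}\alpha=\sum_adF_a\wedge\gamma_a+\sum_{d_a=2}F_a\,\epsilon_a,$$
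where the $\epsilon_a$ are constant forms and $\gamma_a$ has coefficients of degree
$3-d_a$. In particular, $d\gamma_a=0$ for $d_a\geq3$. As $\alpha$ is closed, we get
$$(k+2)\,\alpha=d\,i_{\mathsf e}\alpha=\sum_{d_a=2}dF_a\wedge(\epsilon_a-d\gamma_a).$$

Fix $0\neq y\in\wh Z$, and let $U_y\supset\wh T_y$ be the common kernel of the
$(dF_a)_y$ with $d_a=2$. By the last formula, all $\alpha^\beta_y$ vanish on $U_y$. So
$K_y(U,U)\subset U$ for every subspace $U\subset U_y$ of dimension $k+1$. Since some
$d_a$ is at least three, $\dim U_y\geq k+2$. For $v\in\wh T_y$, the intersection of all
such $U$ that contain $y$ and $v$ is thus $\CC y+\CC v$. Consequently
$3\wh\chi_y(v)=K_y(y,v)\in\CC y+\CC v$ for all $v\in\wh T_y$. So $\chi_y$ is a scalar,
and being trace-free it vanishes.
\end{proof}

\begin{thm}\label{thm_ci}
Let $k\geq2$ and $d_1,\dots,d_m\geq1$. The following are equivalent:
\begin{enumerate}
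\item There is a cone structure with a characteristic conic connection whose cubic
torsion is non-zero at a point of a fiber that is a $k$-dimensional complete
intersection of multidegree $(d_1,\dots,d_m)$.
\item $d_a\leq2$ for all $a$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{thm_symmetry} and Proposition \ref{prop_ci} show that (1) implies (2). The
converse is Proposition \ref{prop_LC}, where linear equations are added as in the proof
of Theorem \ref{thm_homogeneous}.
\end{proof}

\begin{rem}
Every smooth complete intersection of two quadrics has the form \eqref{quadrics} with
$m=2$, so each of them occurs as a fiber if its dimension is at least two. For $m>k+1$
the varieties \eqref{quadrics} are of general type.
\end{rem}

\subsection{Projective bundles}
The structures in Proposition \ref{prop_LC} are not isotrivial for $m\geq2$. Our last
result shows that isotriviality alone does not lead to a list like the one in Theorem
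\ref{thm_homogeneous}.

\begin{thm}\label{thm_bundles}
Let $Y$ be a projective manifold of dimension $s\geq1$. Then there is a projective
bundle $Z\to Y$, an embedding $Z\subset\P W$ that is linear on its fibers, and a
$Z$-isotrivial cone structure with a characteristic conic connection whose cubic torsion
has rank $s$ at general points.
\end{thm}
\begin{proof}
Embed $Y\subset\P U$ by the third Veronese re-embedding of some projective embedding,
and write $\wh T_yY$ for its affine tangent spaces. Cubic forms generate $2$-jets at
each point, and $1$-jets simultaneously at any two points. So the second fundamental
form of $Y$ is injective on the symmetric square of each tangent space, and
$\wh T_yY\cap\wh T_{y'}Y=0$ whenever $[y]\neq[y']$.

View $\Lambda^3U\subset U\otimes\Lambda^2U$ as spaces of tensors in $U^{\otimes3}$. Put
$U'=(U\otimes\Lambda^2U)/\Lambda^3U$ and $W=U\oplus U'$. For $0\neq y\in\wh Y$, let
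$F_y=U\otimes(y\wedge\wh T_yY)$, and let $E_y$ be its image in $U'$. If
$y,v_1,\dots,v_s$ is a basis of $\wh T_yY$, the elements of $F_y$ have the form
$\xi=\sum_ix_i\otimes y\wedge v_i$. We define
$$Z=\bigcup_{[y]\in Y}\P(\CC y\oplus E_y)\subset\P W.$$
To see that $Z$ is an embedded projective bundle, we use the following observation. If
contracting the last slot of an element of $\Lambda^3U$ with a covector gives
$x\otimes y$, then $x=0$, because a tensor of rank one is not skew.

Suppose first that $[y]\neq[y']$ and $\xi+\xi'\in\Lambda^3U$, with $\xi\in F_y$ as above
and $\xi'\in F_{y'}$. Contract with a covector which is $1$ on $v_i$ and vanishes on $y$,
on the other $v_j$ and on $\wh T_{y'}Y$. This gives $x_i\otimes y$, so $\xi=0$, and
likewise $\xi'=0$. Hence $F_y\cong E_y$, and the spaces $\CC y\oplus E_y$ form a vector
bundle over $Y$ whose fibers meet pairwise only in $0$.

Next, consider a curve $\xi(t)\in F_{y(t)}$ with $\xi(0)\neq0$ and
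$\dot y(0)\notin\CC y$. At $t=0$ we have
$\dot\xi\equiv\sum_ix_i\otimes y\wedge\dot v_i$ modulo $U\otimes\Lambda^2\wh T_yY$. The
$\dot v_i$ are linearly independent modulo $\wh T_yY$, by injectivity of the second
fundamental form. Contracting with dual covectors that vanish on $\wh T_yY$, we see that
$\dot\xi\notin F_y+\Lambda^3U$. This shows that the map from the projectivized bundle to
$\P W$ is immersive at the points of $\P E_y$. At all other points this is clear from
the $U$-component. So the map is an embedding with image $Z$.

Let $\omega$ be the $U'$-valued two-form on $U$ for which $\omega_x(u,v)$ is the class
of $x\otimes u\wedge v$. It is closed by the definition of $U'$, so $\omega=d\sigma$. On
$M=U\oplus U'$, with coordinates $(x,x')$, the coframe $\theta=(dx,dx'+\sigma)$ defines
a $Z$-isotrivial cone structure. The connection for which $\theta$ is parallel is
adapted and flat, with torsion $\tau=(0,\omega)$.

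Consider a general point $z=(y,e)\in\wh Z$, where $y\neq0$ and $e\in E_y$. The space
$\wh T_z$ contains $E_y$ and projects onto $\wh T_yY$. If $v\in\wh T_z$ projects to
$v_U$, then $\tau(z,v)=\omega_x(y,v_U)\in E_y$. So the conic connection is
characteristic by Proposition \ref{prop_formula}. The map \eqref{formula} is
$v\mapsto-\frac12\omega_y(y,v_U)$. It has square zero, and since $F_y\cong E_y$, it
induces an endomorphism of $T_z$ of rank $s$.
\end{proof}

\end{document}
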